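\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theom}{Theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}\newcommand{\n}{\mathfrak n}\newcommand{\bo}{\mathfrak b}
\newcommand{\hg}{\widehat{\mathfrak g}}\newcommand{\hP}{\widehat\Phi}
\newcommand{\N}{\mathfrak N}\newcommand{\Cg}{\mathfrak C}
\newcommand{\bi}{\mathbf i}\newcommand{\bc}{\mathbf c}\newcommand{\bn}{\mathbf n}
\newcommand{\PP}{\mathcal P}\newcommand{\al}{\alpha}\newcommand{\la}{\lambda}\newcommand{\ve}{\varepsilon}
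\newcommand{\wt}{\operatorname{wt}}\newcommand{\gr}{\operatorname{gr}}\newcommand{\ini}{\operatorname{in}}

\begin{document}
\title[Canonical bases and Weyl modules]{Canonical bases and Weyl modules:\\ Twisting by an arbitrary automorphism of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the graded local Weyl modules of the twisted current algebra attached to any automorphism of finite order of a simple Lie algebra. For every dominant weight we give a basis of ordered monomials, indexed by the solutions of an explicit system of linear inequalities. This yields the graded character and the decomposition under the fixed point algebra, and it remains valid over the integers. When the fixed point algebra is semisimple we obtain the characters of all local Weyl modules, and we show that their dimension is independent of the support exactly for the special vertices of the affine diagram. Character formulas for all weights were previously available for special vertices only.
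\end{abstract}
\maketitle

\section{Introduction}
Let $\g$ be a simple complex Lie algebra. The local Weyl modules of Chari and Pressley \cite{CP01} are the largest finite--dimensional highest weight modules of a loop or current algebra. For $\g\otimes\C[t]$ their characters were found in \cite{CP01,CL06,FoL07,Na12} by a comparison with Demazure modules. They are also accessible through the canonical bases of extremal weight modules \cite{BN04}.

An automorphism $\sigma$ of $\g$ of finite order, with fixed point algebra $\g_0$, defines a twisted current algebra $\Cg=(\g\otimes\C[t])^\sigma$. Away from the origin the twist can be undone \cite{CFS08,FKKS12}, so the difficulty lies in the graded Weyl module $W^\sigma(\la)$ supported at $0$. For a diagram automorphism, Fourier and Kus \cite{FK13} proved that $W^\sigma(\la)$ is a Demazure module of level one and is the associated graded of an untwisted Weyl module. In type $A_{2l}$ they obtained a variant of this under a parity condition on $\la$. Feigin and Makedonskyi \cite{FM16} computed the dimension for the missing parity, and Chari, Ion and Kus \cite{CIK15} treated the hyperspecial current algebra. Versions in positive characteristic are in \cite{BMM15,BM19}.

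All of these algebras belong to special vertices of affine Dynkin diagrams, whereas a general $\sigma$ can produce any proper standard parabolic subalgebra of an affine Kac--Moody algebra. Chari, Kus and Odell \cite{CKO18} began the study of the other maximal parabolics in untwisted type. For $(\g,\g_0)=(B_n,D_n)$ they computed the local Weyl modules for multiples of fundamental weights and a few further weights, and they found an example whose dimension depends on the support. The case of a general weight was left open, even for this pair.

In this paper there is no restriction on $\sigma$ or $\la$. We order the root vectors $X_1,X_2,\dots$ of $(\n^-\otimes\C[t])^\sigma$ along an infinite reduced word, with $X_1,\dots,X_N$ spanning $\n^-\cap\g_0$. The linear inequalities \eqref{ineq} below define a set $\PP(\la)$ of finitely supported sequences of non--negative integers. Our main result is:

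\begin{theom}
Let $\sigma$ be any automorphism of finite order and $\la$ any dominant integral weight of $\g_0$. The vectors $X_1^{(c_1)}X_2^{(c_2)}\cdots v_\la$, $\bc\in\PP(\la)$, form a basis of $W^\sigma(\la)$. The sequences with $c_1=\dots=c_N=0$ index the irreducible $\g_0$--summands. The same monomials form a basis of the Weyl module defined over $\Z$, so the graded character is the same over every field.
\end{theom}

If $\g_0$ is semisimple, every local Weyl module is a tensor product of some $W^\sigma(\la)$ with untwisted Weyl modules, so all their characters follow. One may also ask whether the isomorphisms of \cite{FK13} themselves extend. We show that they do not go beyond the known range.

\begin{theom}
Let $\g_0$ be semisimple. The dimension of the local Weyl modules of $\Cg$ depends only on their $\g_0$--highest weight if and only if $\sigma$ belongs to a special vertex. For every other $\sigma$ there is a weight $\mu\in P^+$ such that $W^\sigma(\mu|_{\h_0})$ is neither the associated graded of the untwisted Weyl module of weight $\mu$ nor a Demazure module of any level.
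\end{theom}

The ``if'' part is quoted from the papers above, and the rest is what we add.

The proof of the first theorem rests on one observation. Over the negative nilpotent part of the affine algebra, each defining relation of $W^\sigma(\la)$ generates a left ideal spanned by canonical basis elements. This follows from theorems of Kashiwara, Lusztig and Kimura. It then remains to express the crystal functions $\ve_k^*$ through Lusztig data. In finite type such formulas, in terms of $\bi$--trails, are due to Berenstein and Zelevinsky \cite{BZ01}. Their method of geometric lifting, developed in \cite{BK00,Nk05}, is the model for our proof in the affine case. Monomial bases of untwisted Weyl modules were given before in type $A$ \cite{CL06}, and for $\mathfrak{sl}_2$ a basis described by linear inequalities appears in \cite{CV15}.

Sections~\ref{s2} and~\ref{s3} collect what we need on affine algebras, canonical bases and twisted current algebras. Section~\ref{s4} introduces the Weyl modules and Section~\ref{s5} contains the basis theorem. Section~\ref{s6} compares twisted and untwisted Weyl modules. The formula for $\ve_k^*$, which depends only on Section~\ref{s2}, is proved in Section~\ref{s7}.

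\section{The affine Kac--Moody algebras}\label{s2}
\subsection{Notation and basic results}
Let $\hg$ be an affine Kac--Moody algebra, twisted or not, with Cartan subalgebra $\widehat\h$, Chevalley generators $e_i,f_i,h_i$ ($i\in I$), simple roots $\al_i$ and positive roots $\hP^+$. Put $a_{ii'}=\langle\al_{i'},h_i\rangle$. Let $\N$ be the subalgebra generated by the $f_i$, let $U=U(\N)$, and let $U_\Z$ be the subring generated by the divided powers $f_i^{(n)}$. For a subalgebra $\mathfrak a\subseteq\N$ put $U_\Z(\mathfrak a)=U_\Z\cap U(\mathfrak a)$, and let $U_\Z^+(\mathfrak a)$ be its augmentation ideal.

The simple reflection $s_i$ lifts to the automorphism $\tilde s_i=\exp(\operatorname{ad}e_i)\exp(-\operatorname{ad}f_i)\exp(\operatorname{ad}e_i)$. It preserves the Kostant form of $U(\hg)$, whose intersection with $U$ is $U_\Z$. For a reduced word $\bi=(i_1,\dots,i_r)$ of $w$ and $\bc\in\Z_{\ge0}^r$ we set
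$$w_j=s_{i_1}\cdots s_{i_j},\quad \tilde w_j=\tilde s_{i_1}\cdots\tilde s_{i_j},\quad \beta_j=w_{j-1}\al_{i_j},\quad X_j=\tilde w_{j-1}(f_{i_j}),\quad X^{(\bc)}=X_1^{(c_1)}\cdots X_r^{(c_r)}.$$
Exponents are compared lexicographically from the left. Let $\N_w$ be the sum of the root spaces $\hg_{-\beta}$ with $\beta>0$ and $w^{-1}\beta>0$. It is a subalgebra, complementary in $\N$ to the span of the $X_j$. Hence the $X^{(\bc)}$ form a basis of $M_\bi=U/U\N_w$.

\begin{lem}\label{int}
We have $U_\Z=\bigoplus_\bc X^{(\bc)}U_\Z(\N_w)$. In particular $U_\Z\cap U\N_w=U_\Z\,U_\Z^+(\N_w)$.
\end{lem}
\begin{proof}
It is enough to show $U_\Z(\N_{w_{j-1}})=\bigoplus_cX_j^{(c)}U_\Z(\N_{w_j})$. Over $\C$ this is the PBW theorem. Put $i=i_j$. The automorphism $\tilde w_{j-1}^{-1}$ sends $X_j$ to $f_i$, and it sends $\N_{w_j}$ into the sum $\N_{s_i}$ of the negative root spaces other than $\C f_i$. So we must show that if $y=\sum_{c\le n}f_i^{(c)}y_c\in U_\Z$ with $y_c\in U(\N_{s_i})$, then all $y_c$ lie in $U_\Z$. The derivation $\partial$ of $U$ with $\partial f_{i'}=\delta_{ii'}$ preserves $U_\Z$ and kills $\N_{s_i}$. Thus $y_n=\partial^ny\in U_\Z$, and we conclude by induction on $n$.
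\end{proof}

\subsection{The canonical basis}
We use Kashiwara's conventions for the crystal $B(\infty)$, with highest element $1$, and for its $*$--structure. Let $G(b)$, $b\in B(\infty)$, be the canonical basis specialized at $q=1$. It is a $\Z$--basis of $U_\Z$, and by \cite[Theorem 7]{Ka91}, \cite[14.3.2, 14.4.3]{Lu93}
\begin{equation}\label{right}
\sum_{n'\ge n}U_\Z f_i^{(n')}=\bigoplus_{\ve_i^*(b)\ge n}\Z\, G(b).
\end{equation}
Let $B_i=\{b_i(-x):x\in\Z\}$ be the elementary crystal, with $\wt b_i(-x)=-x\al_i$, $\ve_i(b_i(-x))=x$ and $\ve_{i'}=-\infty$ for $i'\ne i$. On $b_1\otimes b_2$ the operator $\tilde e_i$ acts on $b_1$ if and only if $\varphi_i(b_1)\ge\ve_i(b_2)$, and $\tilde f_i$ acts on $b_1$ if and only if $\varphi_i(b_1)>\ve_i(b_2)$. By \cite[Theorem 2.2.1]{Ka93} there is a strict embedding of crystals
$$\Psi_i:B(\infty)\to B(\infty)\otimes B_i,\qquad b\mapsto(\tilde e_i^*)^{\ve_i^*(b)}b\otimes b_i(-\ve_i^*(b)).$$
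For $b$ with $\ve_i^*(b)=0$, Saito's reflection is $S_i(b)=(\tilde f_i^*)^{\varphi_i(b)}\tilde e_i^{\,\ve_i(b)}b$.

We recall three facts on the quantum group $U_q^-$ of a symmetrizable Kac--Moody algebra. Let $T_i$ be Lusztig's symmetries, let $F(\bc)=f_{i_1}^{(c_1)}T_{i_1}(f_{i_2}^{(c_2)})\cdots$ be the quantum PBW monomials, and let $U_q^-(w)$ be their span.
\begin{enumerate}
\item[(Q1)] \cite[Proposition 3.4.7]{Sa94} The class of $F(\bc)$ at $q=0$ is an element $b_\bc\in B(\infty)$ of weight $-\sum c_j\beta_j$. If $b'$ is the element attached to $(c_2,\dots,c_r)$ and $(i_2,\dots,i_r)$, then $\ve_{i_1}^*(b')=0$ and $b_\bc=\tilde f_{i_1}^{c_1}S_{i_1}(b')$.
\item[(Q2)] \cite[Theorems 4.25, 4.29]{Ki12} The dual canonical basis elements $G^{\rm up}(b_\bc)$ form a basis of $U_q^-(w)$. The pairing $(F(\bc),G^{\rm up}(b_{\bc'}))$ lies in $\Z[q]$, equals $1$ for $\bc'=\bc$ and vanishes for $\bc'<\bc$.
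\item[(Q3)] \cite[Theorem 1.1]{Ki15}, \cite[Section 3.2]{KO16} Put $A_w=U_q^-\cap T_wU_q^-$, with augmentation ideal $A_w^+$. Then $U_q^-=U_q^-(w)A_w$, and the orthogonal complement of $U_q^-(w)$ is $U_q^-(w)A_w^+$.
\end{enumerate}

\begin{prop}\label{kim}
The $G(b)$ with $b\notin\{b_\bc\}$ form a $\Z$--basis of $U_\Z U_\Z^+(\N_w)$. Modulo this left ideal,
\begin{equation}\label{tri}
X^{(\bc)}\in\pm G(b_\bc)+\sum_{\bc'>\bc}\Z\,G(b_{\bc'}).
\end{equation}
\end{prop}
\begin{proof}
By (Q2), the canonical basis elements with $b\notin\{b_\bc\}$ span $U_q^-(w)^\perp$. By (Q3) this space equals $U_q^-A_w^+$, so it is a left ideal. Therefore the span $L\subseteq U$ of their specializations is a left ideal too. If $\beta>0$ and $w^{-1}\beta>0$, then $\beta$ is not a non--negative combination of the $\beta_j$, because $w^{-1}\beta_j<0$. No $b_\bc$ has weight $-\beta$, hence $U\N_w\subseteq L$. The two quotients of $U$ have the same character, so $L=U\N_w$. Now intersect with $U_\Z$ and use Lemma~\ref{int}. Since $F(\bc)$ specializes to $\pm X^{(\bc)}$, formula \eqref{tri} is (Q2) at $q=1$.
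\end{proof}

\section{The twisted current algebra $\Cg$}\label{s3}
\subsection{Realisation as a parabolic subalgebra}
Let $\sigma$ be an automorphism of $\g$ of order $m\ge1$ and $\xi$ a primitive $m$th root of unity. For $n\in\Z$ let $\g_n$ be the $\xi^n$--eigenspace of $\sigma$. Fix a $\sigma$--stable triangular decomposition $\g=\n^-\oplus\h\oplus\n^+$, put $\bo=\h\oplus\n^+$, and let $P^+$ be the set of dominant integral weights. Intersecting with the reductive algebra $\g_0$ gives a triangular decomposition $\n_0^-\oplus\h_0\oplus\n_0^+$. The element $\rho^\vee\in\h$ on which all simple roots take the value $1$ lies in $\h_0$. A bar denotes restriction of a weight to $\h_0$. For a $\sigma$--stable subalgebra $\mathfrak a$ we write
$$\Cg(\mathfrak a)=\bigoplus_{n\ge0}(\mathfrak a\cap\g_n)\otimes t^n,\qquad \Cg=\Cg(\g).$$

By \cite[Theorems 8.5--8.7]{K90}, $\hg=\bigoplus_{n\in\Z}\g_n\otimes t^n\oplus\C K\oplus\C d$ is an affine Kac--Moody algebra with Cartan subalgebra $\h_0\oplus\C K\oplus\C d$. Using the Chevalley involution and the Weyl group $W_0$ of $\g_0$, we choose its generators so that
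$$\N=\n_0^-\oplus\bigoplus_{n>0}\g_n\otimes t^n,\qquad\text{hence}\qquad\Cg=\N\oplus\h_0\oplus\n_0^+.$$
For $\beta\in\hP^+$ let $\deg\beta$ be the $t$--degree of $\hg_{-\beta}$. The set $J=\{k\in I:\deg\al_k=0\}$ indexes the simple roots of $\g_0$, and every proper subset of $I$ occurs for some $\sigma$. The algebra $\g_0$ is semisimple if and only if $|I\setminus J|=1$. Put
$$P_0^+=\{\la\in\h_0^*:\la(h_k)\in\Z_{\ge0}\text{ for all }k\in J\},$$
and let $V_0(\la)$ be the irreducible $\g_0$--module of highest weight $\la$.

\subsection{An ordering of the roots}
Put $\phi(\beta)=\beta(\rho^\vee)$ and $\hP^>=\{\beta\in\hP^+:\phi(\beta)>0\}$. These roots are real, and
$$\N=\Cg(\n^-)\oplus\N',\qquad \Cg(\n^-)=\bigoplus_{\beta\in\hP^>}\hg_{-\beta},\qquad\N'=\N\cap\Cg(\bo)=\bigoplus_{\beta\in\hP^+\setminus\hP^>}\hg_{-\beta}.$$

\begin{lem}\label{word}
There is an infinite reduced word $(i_1,i_2,\dots)$ such that $\hP^>=\{\beta_1,\beta_2,\dots\}$ and $\beta_1,\dots,\beta_N$ are the positive roots of $\g_0$.
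\end{lem}
\begin{proof}
Choose a real linear form $\psi$ on the root lattice with $\psi(\al_k)>0$ very small for $k\in J$ and $\psi(\al_i)\ge1$ otherwise. For generic $\psi$ the slopes $\psi(\beta)/\phi(\beta)$, $\beta\in\hP^>$, are distinct. As $\phi$ is bounded on the roots, the roots of $\g_0$ have the smallest slopes, and for each $\kappa\ge0$ the form $\psi-\kappa\phi$ is non--positive on only finitely many positive roots. So the ray $\psi-\kappa\phi$, $\kappa\ge0$, starts in the fundamental chamber and stays in the Tits cone \cite[Proposition 3.12]{K90}. It crosses exactly the walls of $\hP^>$, one at a time and in the order of their slopes. The resulting gallery is the required word.
\end{proof}

We fix any such word. Appending zeros to $\bc$ changes neither $X^{(\bc)}$ nor $b_\bc$, so both are defined for finitely supported sequences $\bc$.

\subsection{Filtrations}
The grading of $\Cg$ induces a grading $U(\Cg)=\bigoplus_nU(\Cg)[n]$. A cyclic module $V=U(\Cg)v$ is filtered by the subspaces $\sum_{n'\le n}U(\Cg)[n']v$, and $\gr V$ denotes the associated graded module.

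\section{Weyl modules}\label{s4}
\subsection{Definition of Weyl modules}
\begin{defn}
For $\la\in P_0^+$, the graded local Weyl module $W^\sigma(\la)$ is the $\Cg$--module generated by $v_\la$ subject to
$$\Cg(\n^+)v_\la=0,\qquad(h\otimes t^n)v_\la=\delta_{n,0}\la(h)v_\la\quad(h\in\h\cap\g_n),\qquad f_k^{\la(h_k)+1}v_\la=0\quad(k\in J).$$
\end{defn}
For a diagram automorphism this is the module $W^\Gamma(\la)$ of \cite{FK13}. For $\sigma=\mathrm{id}$ it is the untwisted module, which we denote by $W(\la)$. The divided power version of the relations defines the $U_\Z$--module
$$W^\sigma_\Z(\la)=U_\Z\Big/\Big(U_\Z U_\Z^+(\N')+\sum_{k\in J}\ \sum_{n>\la(h_k)}U_\Z f_k^{(n)}\Big).$$
The Weyl module over a field $\mathbb F$ is $W_\Z^\sigma(\la)\otimes\mathbb F$.

\subsection{Properties of Weyl modules}
\begin{lem}\label{pres}
We have $W^\sigma(\la)\cong W^\sigma_\Z(\la)\otimes\C$ as $U$--modules. Each graded piece $W^\sigma(\la)[n]$ is a finite direct sum of modules $V_0(\nu)$.
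\end{lem}
\begin{proof}
Let $M$ be the $\Cg$--module defined by the first two relations. The natural map $U/U\N'\to M$ is bijective, since both sides are free of rank one over $U(\Cg(\n^-))$. In $M$, the vector $f_k^{\la(h_k)+1}v_\la$ is an eigenvector of $\h_0\oplus\n_0^+$. So it generates the same submodule under $\Cg$ as under $\N$, which proves the first claim. For the second, $W^\sigma(\la)$ is a quotient of the graded $\g_0$--module $U(\bigoplus_{n>0}\g_n\otimes t^n)\otimes V_0(\la)$.
\end{proof}

\section{Connection between Weyl modules and the canonical basis}\label{s5}
\subsection{The inequalities}
Let $\hg^\vee$ be the Kac--Moody algebra over $\Q$ with the transposed Cartan matrix. It has simple roots $h_i$, simple coroots $\al_i$ and generators $E_i,F_i$. Let $V_k$ be its irreducible integrable module of highest weight $\varpi_k$, where $\langle\al_i,\varpi_k\rangle=\delta_{ik}$. Thus $\langle\beta,\varpi_k\rangle$ is the coefficient of $\al_k$ in $\beta$.

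Let $\bi=(i_1,\dots,i_r)$ be a reduced word of $w$, and let $\eta'\in V_k$ be a non--zero vector of the extremal weight $w^{-1}s_k\varpi_k$. We define the finite set
$$T_k(\bi)=\{\bn\in\Z_{\ge0}^r:\ E_{i_1}^{n_1}\cdots E_{i_r}^{n_r}\eta'\text{ is a non--zero vector of weight }\varpi_k\}.$$
Its elements are the $\bi$--trails of \cite{BZ01} between these two weights. The next result is proved in Section~\ref{s7}.

\begin{thm}\label{trail}
Let $\bi$ be a reduced word and suppose that $\al_k\in\{\beta_1,\dots,\beta_r\}$. Then for all $\bc\in\Z_{\ge0}^r$
$$\ve_k^*(b_\bc)=\max_{\bn\in T_k(\bi)}\ \sum_{j=1}^r\big(\langle\beta_j,\varpi_k\rangle-n_j\big)c_j.$$
\end{thm}

We return to the infinite word. For $\la\in P_0^+$ let $\PP(\la)$ be the set of finitely supported sequences $\bc$ of non--negative integers such that
\begin{equation}\label{ineq}
\sum_{j=1}^r\big(\langle\beta_j,\varpi_k\rangle-n_j\big)c_j\le\la(h_k)\qquad\text{for all }k\in J,\ \ \bn\in T_k(i_1,\dots,i_r).
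\end{equation}
Here $r\ge N$ is any integer with $c_j=0$ for $j>r$. By Theorem~\ref{trail} the choice of $r$ is immaterial.

\subsection{The basis theorem}
\begin{thm}\label{main}
Let $\sigma$ be an automorphism of $\g$ of finite order and let $\la\in P_0^+$.
\begin{enumerate}
\item The $\Z$--module $W_\Z^\sigma(\la)$ is free with basis $\{X^{(\bc)}:\bc\in\PP(\la)\}$. The vectors $X^{(\bc)}v_\la$, $\bc\in\PP(\la)$, form a basis of $W^\sigma(\la)$.
\item Over every field, the graded character of the Weyl module is
$$\sum_{\bc\in\PP(\la)}q^{\sum_jc_j\deg\beta_j}\ e^{\la-\sum_jc_j\bar\beta_j}.$$
\item Over $\C$ there is an isomorphism of $\g_0$--modules
$$W^\sigma(\la)[n]\cong\bigoplus_\bc V_0\Big(\la-\sum_jc_j\bar\beta_j\Big),$$
where $\bc$ runs over the elements of $\PP(\la)$ with $c_1=\dots=c_N=0$ and $\sum_jc_j\deg\beta_j=n$.
\end{enumerate}
\end{thm}
\begin{proof}
Fix a non--negative integral combination $\nu$ of the $\al_i$. Choose $r\ge N$ such that $\beta_j\le\nu$ implies $j\le r$. Then $\N'$ and $\N_{w_r}$ contain the same root spaces $\hg_{-\beta}$ with $\beta\le\nu$. So Proposition~\ref{kim} applies in weight $-\nu$ with $\N'$ in place of $\N_{w_r}$. As $\nu$ is arbitrary, the $G(b)$ with $b\notin\{b_\bc\}$ form a basis of $U_\Z U_\Z^+(\N')$, and \eqref{tri} holds modulo this ideal.

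By \eqref{right}, the other left ideals in the definition of $W_\Z^\sigma(\la)$ are also spanned by subsets of the canonical basis. The sum of all these ideals is spanned by the union of the subsets. Consequently $W_\Z^\sigma(\la)$ has a basis consisting of the $G(b_\bc)$ with
$$\ve_k^*(b_\bc)\le\la(h_k)\quad\text{for all }k\in J,$$
and all other $G(b)$ map to zero. Every $\al_k$ with $k\in J$ is one of $\beta_1,\dots,\beta_N$. So by Theorem~\ref{trail} the condition means $\bc\in\PP(\la)$. By \eqref{tri}, in each weight the matrix expressing the $X^{(\bc)}$, $\bc\in\PP(\la)$, in this basis is triangular with diagonal entries $\pm1$. With Lemma~\ref{pres} this proves (1), and (2) follows.

In $U/U\N'$, the subspace $\n_0^-(U/U\N')$ is spanned by the $X^{(\bc)}$ with $(c_1,\dots,c_N)\ne0$. This set of exponents is closed under going up in the lexicographic order. By \eqref{tri}, the subspace is therefore spanned by the corresponding $G(b_\bc)$. Hence $W^\sigma(\la)/\n_0^-W^\sigma(\la)$ has a basis indexed by the $\bc\in\PP(\la)$ with $c_1=\dots=c_N=0$. Each summand $V_0(\nu)$ contributes exactly its highest weight line to this quotient, which gives (3).
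\end{proof}

\begin{cor}\label{lattice}
The map $W_\Z^\sigma(\la)\to U_\Z v_\la\subseteq W^\sigma(\la)$ is an isomorphism. In particular, whenever $W^\sigma(\la)$ is isomorphic to a Demazure module with $v_\la$ corresponding to the extremal vector $v$, as in \cite{FoL07,FK13,CIK15}, then $W_\Z^\sigma(\la)$ is isomorphic to the integral Demazure module $U_\Z v$.
\end{cor}
\begin{proof}
The map is onto, and it takes a $\Z$--basis to linearly independent vectors.
\end{proof}

\subsection{An example}
Let $\g=\mathfrak{so}_5$ and $\g_0=\mathfrak{so}_4$. Then $\hg$ has type $C_2^{(1)}$, $J=\{0,2\}$, and
$$\bar\al_0=\epsilon_1+\epsilon_2,\qquad\bar\al_1=-\epsilon_1,\qquad\bar\al_2=\epsilon_1-\epsilon_2.$$
The word can be taken to begin with $(0,2,1,2,1)$. The roots $\beta_1,\dots,\beta_5$ are
$$\al_0,\quad\al_2,\quad\al_0+\al_1+\al_2,\quad2\al_0+2\al_1+\al_2,\quad\al_0+\al_1,$$
of degrees $0,0,1,2,1$. For $r=5$ the weight of $\eta'$ is $\varpi_0$ if $k=0$, and $\varpi_2-h_2-h_1$ if $k=2$. There are one and three trails respectively, and \eqref{ineq} reads
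$$c_1+c_3+2c_4+c_5\le\la(h_0),\qquad\max\{c_4,\ c_3+c_4-c_5,\ c_2+c_3-c_5\}\le\la(h_2).$$

Take $\la=\epsilon_1$, so that $\la(h_0)=\la(h_2)=1$. The case of $\mathfrak{sl}_2$ gives $(f_k\otimes t^{2n})v_\la=0$ for $n\ge1$. Bracketing with $\Cg(\n^+)$ shows that $X_jv_\la=0$ whenever $\deg\beta_j\ge2$, so $r=5$ suffices. The inequalities have eight solutions, and
$$W^\sigma(\epsilon_1)[0]=V_0(\epsilon_1),\qquad W^\sigma(\epsilon_1)[1]=V_0(\epsilon_1-\epsilon_2)\oplus V_0(0).$$
The untwisted module $W(\epsilon_1)$ has dimension five. This is the kind of jump observed in \cite{CKO18}.

\section{Connection between twisted and untwisted Weyl modules}\label{s6}
Throughout this section $\g_0$ is semisimple. For $\mu\in P^+$ and $a\in\C^*$, let $W_a(\mu)$ be the pullback of $W(\mu)$ along $x\otimes t^n\mapsto x\otimes(t+a)^n$. We write $\overline{W_a(\mu)}$ for its restriction to $\Cg$.

\subsection{Local Weyl modules with arbitrary support}
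Let $\la_0\in P_0^+$, let $\mu_1,\dots,\mu_\ell\in P^+$, and let $a_1,\dots,a_\ell\in\C^*$ have distinct $m$th powers. Define a linear form on $\Cg(\h)$ by
$$\chi(h\otimes t^n)=\delta_{n,0}\la_0(h)+\sum_ia_i^n\mu_i(h),$$
and put $\la=\chi|_{\h_0}$. Since $\Cg$ is perfect, these forms are the highest weights of its finite--dimensional irreducible modules \cite{NSS12}. The local Weyl module $W^\sigma(\chi)$ is generated by $v_\chi$, subject to
$$\Cg(\n^+)v_\chi=0,\qquad xv_\chi=\chi(x)v_\chi\quad(x\in\Cg(\h)),\qquad f_k^{\la(h_k)+1}v_\chi=0\quad(k\in J).$$
The generator of $\gr W^\sigma(\chi)$ satisfies the graded relations, so there is a surjection
\begin{equation}\label{surj}
W^\sigma(\la)\twoheadrightarrow\gr W^\sigma(\chi).
\end{equation}
The next proof adapts the usual argument of \cite{CP01,CFK10,FKKS12} to the presence of a fixed point.

\begin{thm}\label{tensor}
The module $W^\sigma(\chi)$ is finite--dimensional, and
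$$W^\sigma(\chi)\cong W^\sigma(\la_0)\otimes\overline{W_{a_1}(\mu_1)}\otimes\dots\otimes\overline{W_{a_\ell}(\mu_\ell)}.$$
In particular $\dim W^\sigma(\chi)=|\PP(\la_0)|\prod_i\dim W(\mu_i)$, and the character of each factor is given by Theorem~\ref{main}.
\end{thm}
\begin{proof}
Put $g=t^m\prod_i(t^m-a_i^m)$, and let $\mathfrak A\subseteq\Cg$ be the subalgebra annihilating $v_\chi$. It contains $g\,\Cg(\bo)$. For $k\in J$, the elements $e_k,h_k,f_k$ tensored with $\C[t^m]$ span a current algebra of $\mathfrak{sl}_2$. Garland's identity for this algebra (see \cite{CP01,CFK10}) gives an $n_0$ with $f_k\otimes g^{n_0}\C[t^m]\subseteq\mathfrak A$.

A dominant weight of the semisimple algebra $\g_0$ is a non--negative rational combination of its simple roots, so it is non--negative on $\rho^\vee$. Hence the $\g_0$--highest weight vectors of each $\g_n$ lie in $\bo$. Thus $\g_n$ is spanned by brackets of $\bo\cap\g_n$ with at most $\dim\g$ elements $f_k$. It follows that $g^{n_1}\Cg\subseteq\mathfrak A$ for large $n_1$. Being an ideal, $g^{n_1}\Cg$ annihilates $W^\sigma(\chi)$.

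The module is $\g_0$--integrable, so its weights form a $W_0$--stable set. Each weight $\nu$ satisfies $\nu(\rho^\vee)\le\la(\rho^\vee)$ and $\sum_{u\in W_0}u\nu=0$. Therefore the eigenvalues of $\rho^\vee$ are also bounded below. The module is generated from $v_\chi$ by the finite--dimensional algebra $\Cg(\n^-)/g^{n_1}\Cg(\n^-)$, whose root vectors lower these eigenvalues by at least one. So it is finite--dimensional. The same argument applies to $W^\sigma(\la_0)$ and to each $W(\mu_i)$.

By the Chinese remainder theorem,
$$\Cg/g^{n_1}\Cg\cong\Cg/t^{mn_1}\Cg\ \oplus\ \bigoplus_i\g\otimes\C[t]/(t-a_i)^{n_1},$$
compatibly with the triangular decompositions. For large $n_1$, the tensor product in the theorem is an external tensor product of cyclic modules for these summands. It is therefore a finite--dimensional cyclic module of highest weight $\chi$, hence a quotient of $W^\sigma(\chi)$. Conversely, each summand generates from $v_\chi$ a finite--dimensional highest weight module, which is a quotient of the corresponding tensor factor. So $W^\sigma(\chi)$ is a quotient of the tensor product.
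\end{proof}

\subsection{Dependence on the support}
The restrictions to $\h_0$ of the roots of $\g$ form a possibly non--reduced root system, with the restricted simple roots as a basis. We call $\sigma$ \emph{special} if $W_0$ is the whole Weyl group of this system. Equivalently, the unique element of $I\setminus J$ is a special vertex. In that case $\Cg$ is, up to rescaling the grading, an untwisted current algebra, one of the algebras of \cite{FK13}, or the hyperspecial algebra of \cite{CIK15}. Its triangular decomposition is then determined by that of $\g_0$.

By a Demazure module we mean a module $U(\Cg)v$, where $v$ is an extremal weight vector in an irreducible integrable highest or lowest weight $\hg$--module.

\begin{thm}\label{sharp}
The following are equivalent.
\begin{enumerate}
\item $\sigma$ is special.
\item $\dim W^\sigma(\chi)$ depends only on $\chi|_{\h_0}$.
\item $W^\sigma(\bar\mu)\cong\gr\overline{W_a(\mu)}$ for all $\mu\in P^+$ and $a\in\C^*$.
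\end{enumerate}
If $\sigma$ is not special, then (3) fails for a weight $\mu$ such that $W^\sigma(\bar\mu)$ is not isomorphic to any Demazure module.
\end{thm}
\begin{proof}
The implication (1)$\Rightarrow$(2) follows from Theorem~\ref{tensor} and the product formulas for the dimensions in \cite{FoL07,Na12,FK13,CIK15,FM16}. The implication (2)$\Rightarrow$(3) follows from \eqref{surj}. It remains to prove the last assertion.

Suppose that $\sigma$ is not special. Then $\g$ has a simple root $\al$ such that $\bar\al$ is not proportional to a root of $\g_0$. Let $O$ be the $\sigma$--orbit of $\al$, and let $\omega$ be the sum of the fundamental weights attached to the simple roots outside $O$. As $\omega$ is $\sigma$--invariant, the Killing form satisfies $(\bar\omega,\bar\gamma)=(\omega,\gamma)$ for all $\gamma\in\h^*$. In particular $(\bar\omega,\bar\al)=0$. A simple root of $\g_0$ is the restriction of a positive root $\gamma$ of $\g$, and $\gamma$ is not in the span of $O$. Hence $(\omega,\gamma)>0$, so $\bar\omega(h_k)>0$ for all $k\in J$.

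Choose $j$ with $\bar\beta_j=\bar\al$. Let $\mu$ be a multiple of $\omega$ so large that the $j$th unit vector lies in $\PP(\bar\mu)$. By Theorem~\ref{main}, $X_jv_{\bar\mu}\neq0$. Thus $\bar\mu-\bar\al$ is a weight of $W^\sigma(\bar\mu)$.

Suppose that a weight $\mu-\gamma$ of $W_a(\mu)$ restricts to $\bar\mu-\bar\al$. Then $\gamma(\rho^\vee)=1$, so $\gamma$ is a simple root, and $(\mu,\gamma)=(\bar\mu,\bar\al)=0$. But then $s_\gamma(\mu-\gamma)=\mu+\gamma$ is a weight of $W_a(\mu)$, which is impossible. So (3) fails for $\mu$.

Finally suppose that $W^\sigma(\bar\mu)\cong U(\Cg)v$ with $v$ extremal of weight $\Lambda$. After applying $W_0$ we may assume that $\bar\Lambda$ is dominant. Comparing coinvariants under $\bigoplus_{n>0}\g_n\otimes t^n$ gives $\bar\Lambda=\bar\mu$. This weight space is one--dimensional, so $v$ corresponds to a multiple of $v_{\bar\mu}$. For a positive real root $\beta$ we have $\hg_{-\beta}v\ne0$ if and only if $(\Lambda,\beta)>0$. Moreover $(\Lambda,\beta)=(\bar\mu,\bar\beta)+\kappa\deg\beta$ for a constant $\kappa$. Taking $\beta=\beta_j$ gives $\kappa>0$. Now take $\beta>0$ with $\bar\beta=-\bar\al$ and $\deg\beta>0$. We get $\hg_{-\beta}v\ne0$, although $\hg_{-\beta}\subseteq\Cg(\n^+)$. This is a contradiction.
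\end{proof}

\section{Proofs for the inequalities}\label{s7}
We now prove Theorem~\ref{trail}. Fix a reduced word $\bi=(i_1,\dots,i_r)$ of $w$, and let $p$ be the position with $\beta_p=\al_k$. We write $b^{\ge j}$ for the element of $B(\infty)$ attached to $(c_j,\dots,c_r)$ and the word $(i_j,\dots,i_r)$.

\subsection{Reduction to the first letter}
\begin{lem}\label{shift}
We have $\ve_k^*(b_\bc)=\ve_{i_p}^*(b^{\ge p})$.
\end{lem}
\begin{proof}
For a subspace $Y\subseteq M_\bi$, let $\ini(Y)$ be the set of lexicographically smallest exponents of its non--zero elements, expanded in the basis $X^{(\bc)}$. Denote images in $M_\bi$ by square brackets. By \eqref{right} and Proposition~\ref{kim},
\begin{equation}\label{in}
\ini[Uf_k^n]=\{\bc:\ve_k^*(b_\bc)\ge n\}.
\end{equation}

Put $u=w_{p-1}$, $i=i_p$, $w'=u^{-1}w$ and $\bi'=(i_p,\dots,i_r)$. Thus $u\al_i=\al_k$. We have $f_k\in\N_u$ and $\N_w\subseteq\N_u$, and $U$ is a free right $U(\N_u)$--module on the monomials in $X_1,\dots,X_{p-1}$. Hence
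$$\ini[Uf_k^n]=\Z_{\ge0}^{p-1}\times\ini[U(\N_u)f_k^n],$$
where the last space lies in $M'=U(\N_u)/U(\N_u)\N_w$, with its basis of monomials in $X_p,\dots,X_r$. The automorphism $\tilde w_{p-1}^{-1}$ maps $\N_u$ onto $\N_{u^{-1}}$ and $\N_w$ into $\N_{w'}$. It induces a map $M'\to M_{\bi'}$ which identifies the monomial bases and takes $[U(\N_u)f_k^n]$ to $[U(\N_{u^{-1}})f_i^n]$. In view of \eqref{in} for $\bi'$, it remains to show that
\begin{equation}\label{same}
[U(\N_{u^{-1}})f_i^n]=[Uf_i^n]\quad\text{in }M_{\bi'}.
\end{equation}

Let $\mathfrak a$ be the sum of the $\hg_{-\gamma}$ with $\gamma>0$ and $u\gamma<0$. Then $U=U(\N_{u^{-1}})\oplus U\mathfrak a$. Since the lengths of $u$ and $w'$ add, $\mathfrak a\subseteq\N_{w'}$. If $\gamma$ is as above and $\gamma+\al_i$ is a root, then $u(\gamma+\al_i)=u\gamma+\al_k$ is a root of height at most zero, so it is negative. Thus $[f_i,\mathfrak a]\subseteq\mathfrak a$, and $U\mathfrak a f_i^n\subseteq U\mathfrak a\subseteq U\N_{w'}$. This proves \eqref{same}.
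\end{proof}

\subsection{A recursion in the crystal}
For an element $b$ of a crystal and $c\in\Z$, put
$$R_i^c(b)=\tilde e_i^{\,\max(\ve_i(b)-c,\,0)}b,\qquad\theta_i^c(b)=\langle\wt b,h_i\rangle+\max(\ve_i(b),c).$$
We use these for $B(\infty)$ with $c\ge0$, and for the elementary crystals with any $c$. The tensor product rule gives
\begin{equation}\label{carry}
R_i^c(b_1\otimes b_2)=R_i^c(b_1)\otimes R_i^{c'}(b_2),\qquad\theta_i^c(b_1\otimes b_2)=\theta_i^{c'}(b_2),\qquad\text{where }c'=\theta_i^c(b_1).
\end{equation}
Indeed, put $A=\ve_i(b_1)$ and $B=\ve_i(b_2)-\langle\wt b_1,h_i\rangle$, so that $\ve_i(b_1\otimes b_2)=\max(A,B)$. Powers of $\tilde e_i$ act on $b_2$ until $B$ has dropped to $A$, and on $b_1$ afterwards. So $R_i^c$ acts $\max(B-\max(A,c),0)$ times on $b_2$ and $\max(A-c,0)$ times on $b_1$.

For $c\ge0$ we have $R_i^c(1)=1$ and $\theta_i^c(1)=c$. On the elementary crystals,
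\begin{equation}\label{local}
\begin{aligned}
R_i^c(b_{i'}(-x))&=b_{i'}(-x),&\theta_i^c(b_{i'}(-x))&=c-a_{ii'}x\qquad(i'\ne i),\\
R_i^c(b_i(-x))&=b_i(-\min(x,c)),&\theta_i^c(b_i(-x))&=\max(x,c)-2x.
\end{aligned}
\end{equation}

\begin{lem}\label{rec}
If $b\in B(\infty)$, $\ve_i^*(b)=0$ and $c\ge0$, then $\Psi_i(\tilde f_i^cS_ib)=R_i^c(b)\otimes b_i(-\theta_i^c(b))$.
\end{lem}
\begin{proof}
Put $\ve=\ve_i(b)$ and $\varphi=\varphi_i(b)$. From $\Psi_i(b)=b\otimes b_i(0)$ we get $\varphi\ge0$ and $\ve_i^*(\tilde e_i^{\,\ve}b)=0$. Hence $\Psi_i(S_ib)=\tilde e_i^{\,\ve}b\otimes b_i(-\varphi)$. The first factor has $\varphi_i=\varphi+\ve$, and the second has $\ve_i=\varphi$. So $\tilde f_i^c$ acts $\min(c,\ve)$ times on the first factor and $\max(c-\ve,0)$ times on the second. Finally $\varphi+\max(c-\ve,0)=\theta_i^c(b)$.
\end{proof}

\subsection{Geometric lifting}
Let $\K=\mathbb R(z)$, and let $\K_{>0}$ be the set of rational functions with positive leading coefficient. It is closed under sums, products and quotients, and on it $\deg(y+y')=\max(\deg y,\deg y')$. The operators $E_i,F_i$ integrate to an action $\pi_i$ of $SL_2(\K)$ on $V_k\otimes\K$. Put
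$$x_i(u)=\pi_i\begin{pmatrix}1&u\\0&1\end{pmatrix},\qquad Y_i(y)=\pi_i\begin{pmatrix}y^{-1}&0\\1&y\end{pmatrix},\qquad\bar s_i=\pi_i\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
The operator $Y_i(y)$ multiplies a vector of weight $\gamma$ by $y^{-\langle\al_i,\gamma\rangle}$ and then applies $\exp(yF_i)$. From this and a computation in $SL_2$ we get
\begin{align}
x_i(u)Y_{i'}(y)&=Y_{i'}(y)\,x_i(uy^{a_{ii'}})\quad(i'\ne i),\qquad
x_i(u)Y_i(y)=Y_i\Big(\frac y{1+uy}\Big)\,x_i\Big(\frac{uy^2}{1+uy}\Big),\label{move}\\
x_i(u)\bar s_i&=Y_i(u^{-1})\,x_i(-u^{-1}).\label{end}
\end{align}
If $u,y\in\K_{>0}$ have degrees $-c$ and $x$, then the new arguments in \eqref{move} lie in $\K_{>0}$. By \eqref{local} their degrees describe $R_i^c$ and $-\theta_i^c$ on the corresponding elementary crystal.

Let $\Psi_\bi:B(\infty)\to B(\infty)\otimes B_{i_r}\otimes\dots\otimes B_{i_1}$ be the iterated embedding, with $\Psi_{i_1}$ applied first. Put $\bar w_j=\bar s_{i_j}\cdots\bar s_{i_1}$ and $E_{(j)}=\bar w_{j-1}^{-1}E_{i_j}\bar w_{j-1}$. The latter is a root vector of $\hg^\vee$ for the positive root $\beta_j^\vee=w_{j-1}h_{i_j}$.

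\begin{lem}\label{lift}
Let $u_j\in\K_{>0}$ have degree $-c_j$, and put $g=x_{i_1}(u_1)\cdots x_{i_r}(u_r)\bar w_r$. There are $y_j,\tau_j\in\K_{>0}$ such that
$$g=Y_{i_r}(y_r)\cdots Y_{i_1}(y_1)\exp(-\tau_1E_{(1)})\cdots\exp(-\tau_rE_{(r)}),$$
$$\Psi_\bi(b_\bc)=1\otimes b_{i_r}(-\deg y_r)\otimes\dots\otimes b_{i_1}(-\deg y_1),\qquad\deg\tau_j=\ve_{i_j}^*(b^{\ge j}).$$
\end{lem}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Put $i=i_1$. Let $g'=Y'Z'$ be the factorization for the word $(i_2,\dots,i_r)$, where $Y'$ collects the factors $Y$ and $Z'$ the exponentials. Then
$$g=x_i(u_1)\,Y'\,\bar s_i\cdot\bar s_i^{-1}Z'\bar s_i.$$
Move $x_i(u_1)$ through $Y'$ by \eqref{move}. This gives $x_i(u_1)Y'=Y_{i_r}(y_r)\cdots Y_{i_2}(y_2)\,x_i(u')$. By \eqref{carry} and \eqref{local}, the degrees of $y_r,\dots,y_2$ are the coordinates of $R_i^{c_1}(b^{\ge2})$, and $-\deg u'=\theta_i^{c_1}(b^{\ge2})$. Now \eqref{end} yields the required factorization, with $y_1=\tau_1=1/u'$ and with $\tau_2,\dots,\tau_r$ unchanged. By (Q1) and Lemma~\ref{rec},
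$$\Psi_i(b_\bc)=R_i^{c_1}(b^{\ge2})\otimes b_i(-\deg y_1).$$
This proves the formula for $\Psi_\bi(b_\bc)$, and it shows that $\deg\tau_1=\ve_i^*(b_\bc)$.
\end{proof}

\subsection{Proof of Theorem~\ref{trail}}
Let $\eta\in V_k$ be a highest weight vector, and let $\ell(v)$ denote the coefficient of $\eta$ in $v$. Choose positive real numbers $\xi_j$ that are algebraically independent over $\Q$, and apply Lemma~\ref{lift} with $u_j=\xi_jz^{-c_j}$.

All $E_{(j)}$ kill $\eta$, and $\ell(Y_i(y)v)=y^{-\delta_{ik}}\ell(v)$. Hence $\ell(g\eta)=\prod_{i_j=k}y_j^{-1}$. Comparing weights in the formula for $\Psi_\bi(b_\bc)$, we obtain
$$\deg\ell(g\eta)=\langle\wt b_\bc,\varpi_k\rangle=-\sum_j\langle\beta_j,\varpi_k\rangle c_j.$$

The vector $F_k\eta$ has weight $\varpi_k-h_k$, so it is killed by $E_{(j)}$ for $j\ne p$. The operator $E_{(p)}$ is a non--zero rational multiple of $E_k$. Therefore $\ell(gF_k\eta)$ is a non--zero rational multiple of $\tau_p\,\ell(g\eta)$. With Lemmas~\ref{shift} and~\ref{lift} this gives
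\begin{equation}\label{final}
\ve_k^*(b_\bc)=\deg\tau_p=\deg\ell(gF_k\eta)+\sum_j\langle\beta_j,\varpi_k\rangle c_j.
\end{equation}

On the other hand, $\bar w_rF_k\eta$ is a non--zero rational vector of weight $w^{-1}s_k\varpi_k$, so we may take it as $\eta'$. Expanding the exponentials $x_{i_j}(u_j)$, we find
$$\ell(gF_k\eta)=\sum_{\bn\in T_k(\bi)}C_\bn\,\xi_1^{n_1}\cdots\xi_r^{n_r}\,z^{-\sum_jn_jc_j},\qquad C_\bn\in\Q\setminus\{0\}.$$
By the choice of the $\xi_j$ no cancellation occurs. The degree is thus the maximum of $-\sum_jn_jc_j$ over $T_k(\bi)$. Inserting this into \eqref{final} completes the proof. \qed

\end{document}
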